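\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[top=2.7cm,bottom=2.7cm,left=2.5cm,right=2.5cm]{geometry}

\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prob}[theorem]{Problem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\title[Short sections and freeness]{Short Sections and Freeness of Automaton Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
D'Angeli and Rodaro proved that, if a finite invertible Mealy automaton
has a co-accessible identity state, then a non-abelian free subgroup of
its group can be neither level-transitive, nor self-similar and
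transitive on the first level. We give a one-page proof by counting:
every element has a section much shorter than itself, while an element
of such a subgroup would be determined, up to boundedly many choices,
by that section.

A second count shows that every finite reduced invertible automaton
generating a non-abelian free group has a bireversible component in its
dual, and is itself bireversible if the group is transitive on the
first level. This contains the three bireversibility theorems of
D'Angeli and Rodaro and solves a problem that they left open.
\end{abstract}
\maketitle

\section{Introduction}

Finite automata generating non-abelian free groups are hard to find.
Glasner and Mozes obtained examples from square complexes \cite{GM},
and M.~Vorobets and Y.~Vorobets proved that a three-state automaton of
Aleshin generates a free group of rank three \cite{VV}. These automata
are bireversible. In the opposite direction, non-abelian free subgroups
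do not occur in groups generated by automata of polynomial activity, by
a theorem of Sidki \cite{Sidki}, or in contracting groups, by a theorem
of Nekrashevych \cite{NekFree}.

An identity state is called \emph{co-accessible} if every state has a
path leading to it. An automaton with such a state can generate a
non-abelian free group, but the examples in \cite{DRboundary} are not
transitive. Grigorchuk asked the following; see
\cite[Problem~1.1]{DR}.

\begin{prob}
Is there a level-transitive non-abelian free group generated by a
finite invertible automaton with a co-accessible identity state?
\end{prob}

D'Angeli and Rodaro showed that there is none. Our main purpose is to
give a simpler proof of their result \cite[Theorem~A]{DR}. They state
it for finitely generated $H$, an assumption that we shall not need.

\begin{theoremA}
Let $\mathcal A$ be a finite invertible Mealy automaton over $A$ with a
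co-accessible identity state. Suppose that $H\leq G(\mathcal A)$
satisfies one of the following conditions:
\begin{enumerate}[label=(\alph*)]
\item $H$ is self-similar and transitive on $A$;
\item $H$ is level-transitive on $A^*$.
\end{enumerate}
Then $H$ is cyclic or non-free.
\end{theoremA}

The proof in \cite{DR} passes co-accessibility on to the section graph
of a basis of $H$, applies absorption in a Markov chain, and finds a
cycle of edges with trivial sections in a Schreier graph. Iterated
commutators then turn this cycle into a relation. Case~(b) can also be
assembled from earlier work. Once absorption is known, the Schreier
graphs of a finitely generated $H$ on the boundary are amenable
\cite[Proposition~2.2]{NekFree}, whereas a level-transitive free group
has a free orbit there, by a theorem of Ab\'ert quoted in the
introduction of \cite{NekFree}.

Our proof uses no probability, section graphs, Schreier graphs or
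amenability, and it constructs no relation. By the pigeonhole
principle, on a suitable fixed level every element $g$ has \emph{one}
section whose length is at most $\varepsilon$ times that of $g$. If $H$
is free, that section determines $g\in H$ up to boundedly many choices.
There are then too few short elements to accommodate the exponential
growth of $H$.

Bounding growth by shortening sections is Grigorchuk's method
\cite{Gri}; see \cite{Fra} for a general form, and
\cite[Proposition~2.13.8]{NekBook} for a related count of orbit points
in contracting groups. Grigorchuk's argument requires control of the
sum of the lengths of all the sections on a level. Our observation is
that for a transitive free group the shortest section suffices, and
that co-accessibility controls exactly this. The one ingredient shared
with \cite{DR} is Lemma~\ref{lem:faithful}, which corresponds to
\cite[Theorem~3.5 and Lemma~3.6]{DR}. Its underlying idea already
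appears in \cite[Proposition~1]{Sidki} and \cite[Lemma~3.2]{NekFree},
and we prove it in a few lines. We do not pursue the bounds on
relations and Cheeger constants obtained in \cite{DR}.

Counting short sections also gives the remaining main results of
\cite{DR}, in a stronger form.

\begin{theoremB}
Let $\mathcal A$ be a finite invertible Mealy automaton over $A$ such
that $G=G(\mathcal A)$ is a non-abelian free group. There is a
$G$-orbit $B\subseteq A$ such that $g\mapsto g|_u$ is a bijection of
$G$ for every $u\in B^*$. If $\mathcal A$ is reduced, then the
component of the dual automaton with state set $B$ is bireversible. If,
in addition, $G$ is transitive on $A$, then $\mathcal A$ is
bireversible.
\end{theoremB}

In \cite[Theorems~B, C and~D]{DR}, these conclusions on bireversibility
are obtained, respectively, for reversible automata, for first-level
transitive automata whose states form a free basis, and for
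level-transitive automata over two letters. Theorem~B covers the three
cases at once. It answers \cite[Problem~6.16]{DR} affirmatively, and
also \cite[Problem~6.15]{DR} in the case of automaton groups.

Section~\ref{sec:prelim} collects the definitions.
Section~\ref{sec:growth} contains the whole proof of Theorem~A.
Section~\ref{sec:birev}, which is not needed for it, proves Theorem~B.

\section{Preliminaries}
\label{sec:prelim}

We follow the conventions of \cite{DR}; for background, see
\cite{NekBook}.

\subsection{Actions on rooted trees}

Let $A$ be a finite non-empty alphabet. The group $\Aut(A^*)$ acts on
the right on the rooted tree $A^*$ of finite words. The \emph{section}
$g|_u$ is defined by $(uv)\cdot g=(u\cdot g)(v\cdot g|_u)$, and it
satisfies
\begin{equation}
\label{eq:sections}
 g|_{uv}=(g|_u)|_v,\qquad
 (gh)|_u=g|_u\,h|_{u\cdot g},\qquad
 g^{-1}|_{u\cdot g}=(g|_u)^{-1}.
\end{equation}
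A subgroup is \emph{self-similar} if it contains all sections of its
elements, and \emph{level-transitive} if each level $A^n$ is a single
orbit.

\subsection{Free groups}

Subgroups of free groups are free. In particular, a free group is
torsion-free and does not contain $\mathbb Z^2$. It follows that
\emph{finitely many non-trivial normal subgroups of a free group have
non-trivial intersection}. Indeed, two such subgroups with trivial
intersection would commute, and a non-trivial element from each would
generate $\mathbb Z^2$.

\subsection{Automata and word length}

A finite Mealy automaton $\mathcal A$ over $A$ has a finite state set
$X$ and, for each $(x,a)\in X\times A$, exactly one transition
$x\xrightarrow{a\mid b}y$, where $b\in A$ and $y\in X$. It is
\emph{invertible} if $a\mapsto b$ is a permutation for each $x$. The
rules $a\cdot x=b$ and $x|_a=y$ then make the states act as
automorphisms of $A^*$, which generate a self-similar group
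$G=G(\mathcal A)$. An \emph{identity state} is one that acts trivially.

Call a finite generating set $S$ of $G$ \emph{closed} if
$1\in S=S^{-1}$ and $S$ contains all sections of its elements. The
states, their inverses and $1$ form such a set. Let $\ell$ denote word
length with respect to a closed set $S$. For $s_1,\ldots,s_n\in S$,
\begin{equation}
\label{eq:product}
 (s_1s_2\cdots s_n)|_u
 =s_1|_u\;s_2|_{u\cdot s_1}\cdots s_n|_{u\cdot s_1\cdots s_{n-1}},
\end{equation}
and every factor on the right lies in $S$. Hence
$\ell(g|_u)\leq\ell(g)$ for all $g\in G$ and $u\in A^*$.

\section{A growth obstruction to freeness}
\label{sec:growth}

We first show that a single section almost determines an element of a
transitive free group. We then show that this section can be chosen
short.

\subsection{Faithful vertices}

Call $u\in A^*$ \emph{faithful} for $H\leq\Aut(A^*)$ if no non-trivial
element of $H$ fixes the subtree $uA^*$ pointwise. The action of $g$ on
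$uA^*$ is described by $u\cdot g$ and $g|_u$. Therefore
\begin{equation}
\label{eq:injective}
 g\longmapsto(u\cdot g,\ g|_u)
 \quad\text{is injective on $H$ whenever $u$ is faithful.}
\end{equation}

\begin{lemma}
\label{lem:faithful}
Let $H\leq\Aut(A^*)$ be a free group.
\begin{enumerate}[label=(\roman*)]
\item Every level contains an $H$-orbit of faithful vertices.
\item If $H$ is self-similar and $B\subseteq A$ consists of faithful
vertices, then so does $B^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $P$ be the kernel of the action of $H$ on $A^n$. For
$u\in A^n$, let $N_u$ be the kernel of the action of $P$ on $uA^*$.
These normal subgroups of the free group $P$ have trivial intersection,
so $N_u=1$ for some $u$. If $g\in H$ fixes $uA^*$ pointwise, then a
positive power of $g$ lies in $N_u$, whence $g=1$. Thus $u$ is
faithful, and by conjugation so is every vertex of its orbit.

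(ii) The root is faithful. Suppose that $u$ is faithful, that $b\in B$,
and that $g\in H$ fixes $ubA^*$ pointwise. Then $g$ fixes $u$, and
$g|_u\in H$ fixes $bA^*$ pointwise. Hence $g|_u=1$, and $g=1$ by
\eqref{eq:injective}. So $ub$ is faithful.
\end{proof}

\subsection{Short sections}

Let $\mathcal A$ have a co-accessible identity state, and let $S$
consist of the states and their inverses.

\begin{lemma}
\label{lem:short}
For every $\varepsilon>0$ there is $m$ such that each
$g\in G(\mathcal A)$ satisfies $\ell(g|_u)\leq\varepsilon\,\ell(g)$ for
some $u\in A^m$, depending on $g$.
\end{lemma}

\begin{proof}
Every state has a trivial section, and by \eqref{eq:sections} so does
its inverse. Since all sections of $1$ are trivial, there is one level
$A^L$ on which every $s\in S$ has a trivial section.

Write $g=s_1\cdots s_n$ with $s_i\in S$ and $n=\ell(g)$. For each $i$,
the element $s_1\cdots s_{i-1}$ permutes $A^L$, so some $u\in A^L$
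makes the $i$-th factor in \eqref{eq:product} trivial. By the
pigeonhole principle, the same $u$ does so for at least $n/|A|^L$
indices $i$. For this $u$,
\[
 \ell(g|_u)\leq\bigl(1-|A|^{-L}\bigr)\,\ell(g).
\]
Choose $k\geq1$ with $(1-|A|^{-L})^k\leq\varepsilon$. Applying the
inequality $k$ times, each time to the section just obtained, proves
the lemma with $m=kL$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Suppose that $H$ is free and that $x,y$ are distinct members of a
basis. Under either hypothesis, Lemma~\ref{lem:faithful} shows that
every vertex is faithful for $H$. Put $r:=\max\{\ell(x),\ell(y)\}$,
choose $\varepsilon>0$ with $|S|^{\varepsilon r}<2$, and take $m$ from
Lemma~\ref{lem:short}.

The positive words of length $n$ in $x,y$ give $2^n$ distinct elements
$g\in H$. For each of them choose $u\in A^m$ with
$\ell(g|_u)\leq\varepsilon rn$. By \eqref{eq:injective}, the triple
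$(u,\ u\cdot g,\ g|_u)$ determines $g$. Counting the triples gives
\[
 2^n\leq|A|^{2m}\,|S|^{\varepsilon rn},
\]
which is false for large $n$.
\end{proof}

\begin{rem}
Freeness was used only through three properties: $H$ is torsion-free,
does not contain $\mathbb Z^2$, and contains a free semigroup of rank
two. The same proof therefore excludes, for instance, all torsion-free
non-elementary hyperbolic groups.
\end{rem}

\section{Length defects and bireversibility}
\label{sec:birev}

We turn to Theorem~B and drop the assumption on the identity state. A
count will show that taking a section at a faithful vertex shortens an
element by at most a constant. We then deduce that the section maps are
injective. Growth is already used in \cite[Lemma~6.8]{DR}, through a
growth-gap theorem, to show that the sections of a vertex stabilizer
form a subgroup of finite index. Our Lemma~\ref{lem:avoid} is a weak
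form of the estimates behind growth tightness \cite{AL}, and
Proposition~\ref{prop:defect} is in the spirit of the rigidity of
metrics on hyperbolic groups \cite{Fur}. Both are proved directly.

Throughout this section $G=G(\mathcal A)$ is free with a finite basis
$Y$, where $|Y|\geq2$. By \eqref{eq:product}, each element of $G$ has
finitely many sections, so we may fix a closed generating set
$S\supseteq Y$, with word length $\ell$. By Lemma~\ref{lem:faithful},
we may also fix an orbit $B\subseteq A$ such that all vertices of $B^*$
are faithful for $G$. Since $G$ is self-similar, $B^*$ is
$G$-invariant.

Elements of $Y\cup Y^{-1}$ are called \emph{symbols}, and elements of
$G$ are identified with reduced words in the symbols. Note that $g$ has
at least $\ell(g)$ symbols. A product is \emph{reduced} if no
cancellation occurs when its factors are concatenated. We need two
facts.
\begin{enumerate}[label=(F\arabic*),leftmargin=3em]
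\item For all $g,h\in G$ there is a symbol $x$ such that $gx^jh$ is
reduced for every $j\geq1$.
\item There is an integer $c\geq1$ such that
$\ell(gh)\geq\ell(g)+\ell(h)-c$ whenever $gh$ is reduced.
\end{enumerate}
For (F1), there are at least four symbols and at most two are excluded.
For (F2), write $gh$ as a shortest product of elements of $S$ and spell
each factor in symbols. The resulting path from $1$ to $gh$ in the
Cayley tree of $(G,Y)$ visits $g$. Hence $g=g'z$ and $h=z^{-1}h'$,
where $\ell(g')+\ell(h')=\ell(gh)$ and $z$ is a prefix of an element of
$S$. We can take for $c$ twice the largest number of symbols in an
element of $S$.

\subsection{A uniform bound on the loss of length}

Let $\beta(n)$ be the number of $g\in G$ with $\ell(g)\leq n$. Each
reduced word has at least three reduced extensions by one symbol, so
\begin{equation}
\label{eq:three}
 \beta(n)\geq3\beta(n-1)\qquad(n\geq1).
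\end{equation}

\begin{lemma}
\label{lem:avoid}
Let $w$ be a non-empty reduced word, and let $z_w(n)$ be the number of
$g\in G$ with $\ell(g)=n$ that do not contain $w$ as a subword. Then
$z_w(n)/\beta(n)\to0$.
\end{lemma}

\begin{proof}
Let $w$ have $r$ symbols. Given such a $g$ and $0\leq i\leq n$, split
$g=g_1g_2$ after its first $i$ symbols. By (F1), choose symbols $x,y$
such that $g':=g_1\,xwy\,g_2$ is reduced. By (F2),
$\ell(g')\leq n+c+r+2$. The pair $(g',i)$ determines $g$. Moreover, the
leftmost occurrence of $w$ in $g'$ must overlap the inserted block
$xwy$, so a given $g'$ arises from at most $2r+1$ values of $i$.
Therefore
\[
 (n+1)\,z_w(n)\leq(2r+1)\,\beta(n+c+r+2)
 \leq(2r+1)\,|S|^{c+r+2}\beta(n).\qedhere
\]
\end{proof}

\begin{prop}
\label{prop:defect}
For all $g\in G$ and $u\in B^*$ we have $\ell(g|_u)\geq\ell(g)-2c$.
\end{prop}

\begin{proof}
Define the \emph{defect} $\Delta_u(g):=\ell(g)-\ell(g|_u)\geq0$. By
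(F2) and \eqref{eq:sections},
\begin{equation}
\label{eq:defect}
 \Delta_u(gh)\geq\Delta_u(g)+\Delta_{u\cdot g}(h)-c
 \qquad\text{if $gh$ is reduced.}
\end{equation}
Suppose that $\Delta_v(h)>2c$ for some $v\in B^*$ and $h\in G$. Put
$O:=v\cdot G$, and fix an integer $t$ with $3^t\geq3|O|$.

We first build a word with large defect at every vertex of $O$. Given
$u\in O$ and $g\in G$, there is $p\in G$ such that $gph$ is reduced and
$u\cdot gp=v$. Indeed, choose $p_0$ with $u\cdot gp_0=v$ and put
$p:=x^Ep_0y^E$, where $E:=|O|!$ and the symbols $x,y$ are chosen
successively by (F1). By \eqref{eq:defect},
\[
 \Delta_u(gph)\geq\Delta_u(g)+\Delta_v(h)-2c\geq\Delta_u(g)+1.
\]
Thus any reduced word can be extended on the right until its defect at
$u$ is at least $t+3c$. By \eqref{eq:defect}, all further extensions
have defect at least $t+2c$ at $u$. Treating the vertices of $O$ one
after another, we obtain a reduced word $w$ with $\Delta_u(w)\geq t+2c$
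for all $u\in O$.

By \eqref{eq:defect}, every $g$ containing $w$ as a subword has
$\Delta_v(g)\geq t$. Since $v$ is faithful, \eqref{eq:injective} shows
that at most $|O|\,\beta(n-t)$ such elements have $\ell(g)=n$. For
$n\geq t$, inequality \eqref{eq:three} now gives
\[
 \beta(n)\leq\beta(n-1)+|O|\,\beta(n-t)+z_w(n)
 \leq\tfrac23\,\beta(n)+z_w(n),
\]
contradicting Lemma~\ref{lem:avoid}.
\end{proof}

\subsection{Injectivity of the section maps}

Consider the left-invariant metric $d(g,h):=\ell(g^{-1}h)$. Since
$(g|_u)^{-1}h|_u=(g^{-1}h)|_{u\cdot g}$,
Proposition~\ref{prop:defect} gives
\begin{equation}
\label{eq:distance}
 d(g|_u,h|_u)\geq d(g,h)-2c\qquad(g,h\in G,\ u\in B^*).
\end{equation}
In particular, taking sections cannot create long common prefixes.

\begin{lemma}
\label{lem:prefix}
Let $g,h\in G$ begin with different symbols, and let $u\in B^*$. Every
common prefix $p$ of $g|_u$ and $h|_u$ satisfies $2\ell(p)\leq5c$.
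\end{lemma}

\begin{proof}
Write $g|_u=pg'$ and $h|_u=ph'$ as reduced products. The product
$g^{-1}h$ is also reduced, so (F2) and \eqref{eq:distance} give
\[
 \ell(g)+\ell(h)-3c\leq d(g|_u,h|_u)\leq\ell(g')+\ell(h')
 \leq\ell(g)+\ell(h)-2\ell(p)+2c.\qedhere
\]
\end{proof}

If a non-trivial element $k$ had a trivial section, we could imitate
left multiplication by $k$ with a section map, and so create such
prefixes.

\begin{prop}
\label{prop:trivial}
If $k\in G$ and $k|_b=1$ for some $b\in B$, then $k=1$.
\end{prop}

\begin{proof}
Suppose that $k\neq1$. As $k$ has infinite order, there is $n\geq1$
with $2\ell(k^n)>5c$. Choose distinct symbols $x,y$ such that $k^nx$
and $k^ny$ are reduced. Let $N$ exceed the number of symbols of every
$z\in G$ with $\ell(z)\leq2cn$. Then every element within distance
$2cn$ of $k^nx^N$ or of $k^ny^N$ begins with $k^n$.

The map $g\mapsto g|_b$ sends the finite set
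$D:=\{g\in G:\ell(g)\leq N+\ell(k)\}$ into itself. Some iterate
$g\mapsto g|_{b^m}$, with $m\geq1$, is therefore idempotent on $D$. For
$g\in D$, the elements $g$ and $g|_{b^m}$ then have the same section at
$b^m$, so $d(g|_{b^m},g)\leq2c$ by \eqref{eq:distance}.

Put $v:=(b\cdot k)\,b^{m-1}\in B^*$. From $k|_b=1$ we get
$(kg)|_b=g|_{b\cdot k}$, and hence $(kg)|_{b^m}=g|_v$. Consequently
\[
 d(g|_v,kg)\leq2c\qquad\text{whenever }\ell(g)\leq N.
\]
Sections do not increase $\ell$, and $d$ is left-invariant. We can
therefore iterate this inequality to obtain
$d(g|_{v^n},k^ng)\leq2cn$ whenever $\ell(g)\leq N$. Thus the sections
of $x^N$ and $y^N$ at $v^n$ both begin with $k^n$, contradicting
Lemma~\ref{lem:prefix}.
\end{proof}

\subsection{Application to automata}

An automaton is \emph{reduced} if different states act differently. It
is \emph{bireversible} if a transition $x\xrightarrow{a\mid b}y$ is
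determined by each of the four pairs
\[
 (x,a),\qquad(x,b),\qquad(y,a),\qquad(y,b).
\]
The first condition always holds. The other three say that the
automaton is invertible, that it is reversible, and that its inverse is
reversible. The \emph{dual} has the transitions
$a\xrightarrow{x\mid y}b$, and passing to it only permutes the four
conditions. The connected components of the dual of an invertible
automaton are the orbits of its group on $A$.

\begin{proof}[Proof of Theorem~B]
Let $b\in B$. If $g|_b=h|_b$, then $(g^{-1}h)|_{b\cdot g}=1$, and $g=h$
by Proposition~\ref{prop:trivial}. The map $g\mapsto g|_b$ is thus
injective. It sends each finite ball $\{g:\ell(g)\leq n\}$ into itself,
so it is bijective. By composition, the same holds for every
$u\in B^*$.

Now let $\mathcal A$ be reduced, and consider a transition
$x\xrightarrow{a\mid b}y$ with $a,b\in B$. It is determined by $(x,a)$,
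and by $(x,b)$, because $\mathcal A$ is an invertible Mealy automaton.
Since $x|_a=y$ and $x^{-1}|_b=y^{-1}$, each of $(y,a)$ and $(y,b)$
determines $x$ as an element of $G$, hence as a state, and hence
determines the transition. The restriction of $\mathcal A$ to the
alphabet $B$ is therefore bireversible. So is its dual, which is the
component with state set $B$. If $G$ is transitive on $A$, then $B=A$
and the restriction is $\mathcal A$ itself.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL}
G.~N. Arzhantseva and I.~G. Lysenok,
\emph{Growth tightness for word hyperbolic groups},
Math. Z. \textbf{241} (2002), 597--611.

\bibitem{DRboundary}
D.~D'Angeli and E.~Rodaro,
\emph{Freeness of automata groups vs boundary dynamics},
arXiv:1410.6097.

\bibitem{DR}
D.~D'Angeli and E.~Rodaro,
\emph{Freeness obstructions for self-similar groups acting on rooted
trees}, arXiv:2504.11048.

\bibitem{Fra}
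D.~Francoeur,
\emph{On the subexponential growth of groups acting on rooted trees},
arXiv:1702.08047.

\bibitem{Fur}
A.~Furman,
\emph{Coarse-geometric perspective on negatively curved manifolds and
groups}, in: Rigidity in Dynamics and Geometry, Springer, 2002,
149--166.

\bibitem{GM}
Y.~Glasner and S.~Mozes,
\emph{Automata and square complexes},
Geom. Dedicata \textbf{111} (2005), 43--64.

\bibitem{Gri}
R.~I. Grigorchuk,
\emph{Degrees of growth of finitely generated groups and the theory of
invariant means},
Izv. Akad. Nauk SSSR Ser. Mat. \textbf{48} (1984), 939--985.

\bibitem{NekBook}
V.~Nekrashevych,
\emph{Self-Similar Groups},
Math. Surveys Monogr. \textbf{117}, Amer. Math. Soc., 2005.

\bibitem{NekFree}
V.~Nekrashevych,
\emph{Free subgroups in groups acting on rooted trees},
Groups Geom. Dyn. \textbf{4} (2010), 847--862. Numbering as in
arXiv:0802.2554.

\bibitem{Sidki}
S.~Sidki,
\emph{Finite automata of polynomial growth do not generate a free
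group}, Geom. Dedicata \textbf{108} (2004), 193--204.

\bibitem{VV}
M.~Vorobets and Y.~Vorobets,
\emph{On a free group of transformations defined by an automaton},
Geom. Dedicata \textbf{124} (2007), 237--249.

\end{thebibliography}

\end{document}
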